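\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\At}{\mathcal A_\theta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\W}{\mathscr W}
\newcommand{\G}{\mathscr G}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Einstein functional in dimension two]{Twisted reality and the Einstein functional in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
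\subjclass[2020]{58B34, 58J42, 46L87}

\begin{abstract}
D\k{a}browski, Sitarz and Zalecki conjectured that the Einstein functional of a suitably regular two-dimensional spectral triple vanishes. We give a regular, orientable and spectrally closed counterexample on every irrational noncommutative torus. We prove that, for first-order elliptic operators on noncommutative tori and on surfaces, the conjecture becomes true once a twisted real structure is added to orientability and spectral closedness.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{DSZ} D\k{a}browski, Sitarz and Zalecki showed that the Einstein tensor of a spin manifold can be recovered from its Dirac operator by means of the Wodzicki residue $\W$ \cite{Wo}, as the scalar curvature had been in \cite{KW,Ka}. Their formula makes sense for any spectral triple with a residue. In dimension two it reads
\begin{equation}\label{einstein}
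\G_D(v,w)=\W\big(v\,(Dw+wD)\,D^{-1}\big),
\end{equation}
where $v$ and $w$ are one-forms. The Einstein tensor of a surface is zero, and they conjectured that $\G_D$ vanishes for every ``suitably regular'' two-dimensional spectral triple, leaving the hypotheses to be found. To our knowledge, the noncommutative evidence consists of two families on the noncommutative torus. The conformally rescaled Dirac operators were treated in \cite{DSZ}, and the asymmetric torus of \cite{DS15} was treated by Bose and Sitarz \cite{BS}. Each family depends on a single positive element, and each proof is an explicit computation of symbols. Metrics with several noncommuting coefficients, such as those of \cite{DS13}, are not covered.

In this note, we show that the conjecture fails under the usual regularity conditions, and that it is restored by the twisted reality condition of Brzezi\'nski, Ciccoli, D\k{a}browski and Sitarz \cite{BCDS}. We work with first-order elliptic operators of any rank on noncommutative tori and on closed surfaces, a class which contains the examples above. To such an operator we attach a zero-order term $M$, whose vanishing implies that of $\G_D$ and, for conformally flat symbols, is equivalent to it. If the triple is spectrally closed and twisted real, then $M$ obeys the twisted order-one relation of \cite{BCDS}, and orientability then forces $M=0$ (Theorem~\ref{main}). In the last section we prove the vanishing for all positive frames on the noncommutative torus, and show that none of the three hypotheses can be omitted. The principal counterexample is a sum of two of the conformally transformed operators of \cite{BCDS}. The positive results use a symbol calculus, and we make no claim of vanishing for abstract spectral triples without one.

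\section{The Einstein functional}

\subsection{Spectral triples of differential type}

By a {\em chart} we mean a unital Fr\'echet $*$-algebra $\cB$, continuously embedded in a $C^*$-algebra and closed under its holomorphic functional calculus, together with a faithful finite trace $\tau$ on that $C^*$-algebra and commuting continuous derivations $\delta_1,\delta_2$ of $\cB$ such that $\delta_j(b^*)=-\delta_j(b)^*$.

As in \cite{Co80}, a formal pseudodifferential operator $Q$ is given by a symbol $q=\sum_{l\le n}q_l$, where $q_l:\RR^2\setminus\{0\}\to\cB$ is smooth and positively homogeneous of degree $l$. The product of symbols $q$ and $q'$ is $\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha q\;\delta^\alpha q'$. Polynomial symbols give the differential operators, with $\xi_j$ corresponding to $\delta_j=\delta_j^*$. An operator with invertible leading symbol has a formal inverse. We set
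$$
\res Q=\int_{|\xi|=1}q_{-2}(\xi)\,d\xi\in\cB .
$$
A partial derivative of a function of degree $-1$ has zero integral over the circle, so
\begin{equation}\label{bimod}
\res(bQb')=b\,(\res Q)\,b',\qquad\mbox{for all } b,b'\in\cB .
\end{equation}

For a unital spectral triple $(A,H,D)$, let $\Omega^1_D$ be the span of the operators $a[D,b]$ with $a,b\in A$.

\begin{definition}\label{def.type}
A spectral triple $(A,H,D)$ is {\em of differential type} if $A$ is a unital $*$-subalgebra of a chart $\cB$, the first-order differential operators over $\cB$ act faithfully and compatibly with $*$ on a core of $D$, and
\begin{equation}\label{D}
D=e_1\delta_1+e_2\delta_2+V,\qquad e_1,e_2,V\in\cB,
\end{equation}
where $e(\xi)=\xi_1e_1+\xi_2e_2$ is invertible for $\xi\in\RR^2\setminus\{0\}$, and the $e_j$ commute with $A$ and belong to the closure of $\Omega^1_D$ in $\cB$. The residue is $\W=\tau\circ\res$. We also include the triples over surfaces described in (S) below, which have this form locally.
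\end{definition}

The $e_j$ are selfadjoint, since $D$ is symmetric. We call $(e_1,e_2)$ the {\em frame} of $D$. In the two main cases the last two conditions on the frame hold automatically.

(T) Let $\theta$ be irrational. Let $\At$ be the smooth noncommutative torus, with unitary generators $U_1,U_2$, trace $\tau_\theta$ and derivations $\delta_j(U_l)=\delta_{jl}U_l$. Take
$$
\cB=M_N(\At\widehat\otimes\At^\op),\qquad \tau=\Tr\otimes\tau_\theta\otimes\tau_\theta,\qquad H=L^2(\At)\otimes\CC^N,
$$
with $\cB$ acting by left and right multiplications. This is the calculus used in \cite{DSZ}. The algebra $\cB$ acts faithfully, because its $C^*$-completion is simple. If $b_1\delta_1+b_2\delta_2$ is bounded, then $b_j=0$: conjugate by $U_j^n$, divide by $n$, and let $n\to\infty$ in such a way that $e^{2\pi in\theta}\to1$.

Now let $\At\subseteq A\subseteq\cB$, and let $D$ be an elliptic operator \eqref{D} which has bounded commutators with $A$. By the last observation the $e_j$ commute with $A$. The averages of the conjugations by $U_1^mU_2^n$, $|m|,|n|\le K$, converge pointwise on $\cB$ to the partial trace over $\At$. Applied to the one-form
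$$
U_j^{-1}[D,U_j]=e_j+U_j^{-1}VU_j-V,
$$
they give one-forms converging to $e_j$. So $(A,H,D)$ is of differential type.

(S) Let $F$ be a Hermitian vector bundle over a closed surface $\Sigma$, let $H=L^2(\Sigma,F)$, and let $C^\infty(\Sigma)\subseteq A\subseteq C^\infty(\Sigma,\operatorname{End}F)$. Let $D$ be a symmetric first-order elliptic operator which has bounded commutators with $A$. This includes rational noncommutative tori and almost commutative geometries. A closed coordinate disc $O$, over which $H$ is identified with $L^2(O,dx)\otimes\CC^N$, gives the chart
$$
\cB=M_N(C^\infty(O)),\qquad \delta_j=-i\,\partial/\partial x^j,\qquad \tau=\int_O\Tr(\cdot)\,dx,
$$
and $e_j=i[D,x^j]$. The residue $\W(Q)$ is the integral over $\Sigma$ of the density $\Tr(\res Q)\,dx$ \cite{Wo}.

Following \cite{DSZ}, we call $(A,H,D)$ {\em spectrally closed} if $\W(XD^{-1})=0$ for all $X$ in the algebra generated by $A$ and $\Omega^1_D$.

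From now on we work in one chart. In case (S) this is an arbitrary coordinate disc, to which all the data are restricted. Our hypotheses pass to this restriction; for spectral closedness one multiplies $X$ by functions supported in the disc. A statement such as $M=0$ then means that it holds on every disc.

\subsection{Chirality and the mass term}

Put $T=e_1^{-1}e_2$. Since $e(\xi)=e_1(\xi_1+\xi_2T)$, the element $T$ has no real spectrum. Let $\Pi_+,\Pi_-\in\cB$ be its Riesz idempotents for the upper and the lower half-plane. Such a splitting is classical in the theory of elliptic systems in the plane \cite{Do}. We call
$$
\chi=\Pi_+-\Pi_-
$$
the {\em chirality} of $D$. It satisfies $\chi^2=1$, but need not be selfadjoint. Taking adjoints exchanges the half-planes, and $T^*=e_1Te_1^{-1}$. Hence $\chi^*=-e_1\chi e_1^{-1}$, and
\begin{equation}\label{chi}
\chi^*e_j\chi=-e_j,\qquad j=1,2.
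\end{equation}
For the flat frame $(\sigma_1,\sigma_2)$, made of Pauli matrices, $\chi=\sigma_3$.

\begin{definition}
The {\em mass term} of $D$ is $M=\frac12(D+\chi^*D\chi)$.
\end{definition}

By \eqref{chi}, $M$ is a selfadjoint element of $\cB$. Write $D_0=D-M$ and $m=e_1^{-1}M$. Then $\chi^*D_0\chi=-D_0$ and $\chi^*M\chi=M$, that is,
\begin{equation}\label{parity}
\chi\,(e_1^{-1}D_0)=(e_1^{-1}D_0)\,\chi,\qquad \chi m=-m\chi .
\end{equation}
These definitions do not involve $A$. If $k\in\cB$ is selfadjoint and invertible, then replacing $D$ by $\pm kDk$ has the effect
\begin{equation}\label{covariance}
T\mapsto k^{-1}Tk,\qquad \chi\mapsto k^{-1}\chi k,\qquad M\mapsto\pm kMk .
\end{equation}

The next proposition extends the familiar fact that the Cauchy kernel has no logarithmic term.

\begin{proposition}\label{cauchy}
For every differential operator $X$, $\res(XD_0^{-1})=0$.
\end{proposition}

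\begin{proof}
Let $L=e_1^{-1}D_0$ and
$$
L_\pm=\Pi_\pm L\Pi_\pm+\Pi_\mp(\delta_1\pm i\delta_2)\Pi_\mp=\delta_1+T_\pm\delta_2+b_\pm .
$$
Here $b_\pm\in\cB$, and the spectrum of $T_\pm=T\Pi_\pm\pm i\Pi_\mp$ lies in the half-plane $\pm\operatorname{Im}>0$. By \eqref{parity}, both $L$ and $L_\pm$ commute with $\Pi_\pm$, and $L\Pi_\pm=L_\pm\Pi_\pm$. Therefore
$$
D_0^{-1}=\big(L_+^{-1}\Pi_++L_-^{-1}\Pi_-\big)e_1^{-1},
$$
and by \eqref{bimod} it is enough to show that $\res(XL_\pm^{-1})=0$.

Put $r=(\xi_1+\xi_2T_\pm)^{-1}$. The components of the symbol of $L_\pm^{-1}$ are given by
$$
r_{-1}=r,\qquad r_{l-1}=-r\big(\delta_1(r_l)+T_\pm\delta_2(r_l)+b_\pm r_l\big),
$$
and $\delta_j(r)=-\xi_2\,r\,\delta_j(T_\pm)\,r$. So the component $q$ of degree $-2$ of the symbol of $XL_\pm^{-1}$ is a finite sum of terms
$$
\xi^\alpha\,b_0\,r\,b_1\,r\cdots r\,b_n,\qquad b_i\in\cB,\quad n=|\alpha|+2 .
$$
In particular $q(-\xi)=q(\xi)$, and the substitution $x=\xi_1/\xi_2$ gives
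\begin{equation}\label{line}
\int_{|\xi|=1}q(\xi)\,d\xi=2\int_\RR q(x,1)\,dx .
\end{equation}
The function $q(x,1)$ is holomorphic near the closed half-plane $\pm\operatorname{Im}x\ge0$, and is $O(|x|^{-2})$ there. The integral vanishes by Cauchy's theorem.
\end{proof}

\begin{proposition}\label{mass}
The elements $R=\res(D^{-1})$ and $M$ determine each other:
\begin{equation}\label{RM}
R=-\int_{|\xi|=1}e(\xi)^{-1}Me(\xi)^{-1}\,d\xi,\qquad
M=\frac1{4\pi i}\,(e_2Re_1-e_1Re_2)\,\chi .
\end{equation}
If $M=0$, then $\res(XD^{-1})=0$ for every differential operator $X$. In that case $(A,H,D)$ is spectrally closed and $\G_D=0$.
\end{proposition}

\begin{proof}
Up to terms of order $-3$, $D^{-1}=D_0^{-1}-D_0^{-1}MD_0^{-1}$. The first formula thus follows from Proposition~\ref{cauchy}. As in \eqref{line}, it can be written
$$
Re_1=-2\int_\RR(x+T)^{-1}m\,(x+T)^{-1}\,dx .
$$
By the holomorphic functional calculus, $\int_{-K}^K(x+T)^{-1}dx\to-i\pi\chi$ as $K\to\infty$. Using \eqref{parity} we obtain
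$$
[T,Re_1]=-2\int_\RR\big[m,(x+T)^{-1}\big]\,dx=2\pi i\,[m,\chi]=4\pi i\,m\chi .
$$
Multiplication by $e_1$ on the left and by $\chi$ on the right gives the second formula. The remaining assertions follow from Proposition~\ref{cauchy}, since $v(Dw+wD)$ is a differential operator.
\end{proof}

We call the frame {\em conformally flat} if $e_1^2=e_2^2$ and $e_1e_2=-e_2e_1$. Then $\kappa=|e_1|$ commutes with the frame, and $f_j=\kappa^{-1}e_j$ are anticommuting selfadjoint unitaries. On a surface, every operator of Dirac type has such a frame in isothermal coordinates.

\begin{proposition}\label{formula}
Suppose that the frame is conformally flat. For $v=\sum_jv_je_j$ and $w=\sum_jw_je_j$, with $v_j,w_j\in A$,
\begin{equation}\label{GM}
\tau\big(\res(v(Dw+wD)D^{-1})\big)=-2\pi\sum_{i,j}\tau\big(v_if_i\,Mw_jM\,f_j\big).
\end{equation}
Consequently, $\G_D=0$ if and only if $M=0$.
\end{proposition}

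\begin{proof}
Here $T=f_1f_2$ and $T^2=-1$, so $\chi=-iT$ is selfadjoint. It commutes with $M$, and anticommutes with $D_0$, $v$ and $w$. For $|\xi|=1$ put
$$
f=\xi_1f_1+\xi_2f_2=f_1(\xi_1+\xi_2T)=(\xi_1-\xi_2T)f_1 .
$$
Since $M$ commutes with $T$, the element $\widetilde M=fMf=f_1Mf_1$ is independent of $\xi$. In particular $f_j\widetilde M=Mf_j$. Moreover,
\begin{equation}\label{average}
\int_{|\xi|=1}ff_jf\,d\xi=\int_{|\xi|=1}(2\xi_jf-f_j)\,d\xi=0 .
\end{equation}

Up to terms of order $-3$,
$$
\begin{aligned}
v(Dw+wD)D^{-1}={}&vw+vDwD_0^{-1}-vD_0wD_0^{-1}MD_0^{-1}\\
&+vD_0wD_0^{-1}MD_0^{-1}MD_0^{-1}-vMwD_0^{-1}MD_0^{-1}.
\end{aligned}
$$
The first two terms are annihilated by $\res$, the second one by Proposition~\ref{cauchy}. The third anticommutes with $\chi$, so it is annihilated by $\tau\circ\res$, by \eqref{bimod}. The last two have order $-2$. The leading symbol of the fourth is $v\,(fwf)\,M\kappa^{-1}\widetilde M\kappa^{-1}$, whose integral vanishes by \eqref{average}. The leading symbol of the fifth is
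$$
-vMw\,\kappa^{-1}\widetilde M\kappa^{-1}=-\kappa\Big(\sum_{i,j}v_if_i\,Mw_jM\,f_j\Big)\kappa^{-1}.
$$
This proves \eqref{GM}.

Suppose that $\G_D=0$. The left-hand side of \eqref{GM} is continuous in $v,w\in\cB$, and $e_1$ is a limit of one-forms. Taking $v=w=e_1$ gives $\tau(M^2)=0$, so $M=0$. In case (S) take instead $v=w=\varphi e_1$, with $\varphi$ a real function supported inside the disc. The converse is Proposition~\ref{mass}.
\end{proof}

\begin{remark}
For zero-order perturbations of Dirac operators on ordinary manifolds, the Einstein functional was computed by Bochniak, D\k{a}browski, Sitarz and Zalecki \cite{BDSZ}. In \eqref{GM} neither $\kappa$ nor the $f_j$ need commute with their own derivatives.
\end{remark}

\subsection{Twisted reality and orientation}

Let $(A,H,D)$ be even, with grading $\gamma$. A {\em $\nu$-twisted real structure} \cite{BCDS} consists of an antiunitary $J$ and an invertible selfadjoint $\nu$ with $\nu A\nu^{-1}=A$ and $\nu^2\gamma=\gamma\nu^2$. The algebra $A^\circ=JAJ^{-1}$ is required to commute with $A$, and, for some signs $\epsilon,\epsilon',\epsilon''$,
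\begin{equation}\label{real}
DJ\nu=\epsilon'\nu JD,\qquad \nu J\nu=J,\qquad J^2=\epsilon,\qquad \gamma J=\epsilon''J\gamma .
\end{equation}
Since $J\nu J^{-1}=\nu^{-1}$, the formula $\rho(b)=\nu^2b\nu^{-2}$ defines an automorphism of $A^\circ$. The last requirement, the twisted order-one condition, says that every one-form $X$ satisfies
\begin{equation}\label{orderone}
Xb=\rho(b)X,\qquad\mbox{for all } b\in A^\circ .
\end{equation}
For $\nu=1$ this is a real structure in the sense of Connes \cite{Co95}.

We call the twisted real structure {\em local} if $\nu^{\pm1}\in\cB$, $J\cB J^{-1}=\cB$ and $J\delta_jJ^{-1}+\delta_j\in\cB$. In case (S) this means that $J$ and $\nu$ are bundle maps. If $J$ is a local real structure and $k\in A$ is positive and invertible in $A$, then the twisted real structure constructed in \cite{BCDS} for
\begin{equation}\label{Dk}
D_k=k'Dk',\qquad k'=JkJ^{-1},\qquad \nu=k^{-1}k',
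\end{equation}
is local.

For a Hochschild cycle $z=\sum a_0\otimes a_1\otimes a_2$ of $A$, let $\pi_D(z)=\sum a_0[D,a_1][D,a_2]$. The triple is {\em orientable} if
\begin{equation}\label{orient}
\gamma=\sum_lb_l\,\pi_D(z_l),
\end{equation}
for finitely many $b_l\in A^\circ$ and cycles $z_l$. This is the condition of \cite{Co96}, that $\gamma$ be the image of a cycle with coefficients in $A\otimes A^\op$. It makes sense as soon as $A^\circ$ commutes with $A$.

In the rest of this subsection $(A,H,D)$ is of differential type and has a local twisted real structure. We denote by $\cZ$ the $*$-algebra of those elements of $\cB$ which commute with both $A$ and $A^\circ$.

\begin{proposition}\label{twisted}
The elements $e_1$ and $e_2$ satisfy \eqref{orderone}. If $(A,H,D)$ is spectrally closed, then $M$ commutes with $A$ and satisfies \eqref{orderone} as well.
\end{proposition}

\begin{proof}
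By \eqref{real}, $JDJ^{-1}=\epsilon'\nu^{-1}D\nu^{-1}$. The operator on the left has frame $-Je_jJ^{-1}$. As $J$ is antilinear, its chirality is $-J\chi J^{-1}$, so its mass term is $JMJ^{-1}$. Comparison with \eqref{covariance} gives
$$
JXJ^{-1}=\pm\nu^{-1}X\nu^{-1},\qquad X=e_1,\ e_2,\ M .
$$
If such an $X$ commutes with $A$, then $\nu^{-1}X\nu^{-1}$ commutes with $A^\circ$. Since $\nu A^\circ\nu^{-1}=A^\circ$, this is \eqref{orderone}. It remains to show that spectral closedness implies $[M,a]=0$ for $a\in A$.

Let $\cC$ be the $C^*$-algebra generated by $A$ and $\Omega^1_D$. Spectral closedness says that $\tau(XR)=0$ for all $X\in\cC$. The elements $e_j$, and hence $e(\xi)^{-1}$, $\chi$ and $\chi^*$, belong to $\cC$ and commute with $A$. Therefore
$$
[M,a]=\tfrac12\big([D,a]+\chi^*[D,a]\chi\big)\in\cC .
$$
By the first formula in \eqref{RM}, also $X=[R,a]\in\cC$. Thus
$$
\tau(X^*X)=\tau\big([a,X^*]R\big)=0 .
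$$
So $[R,a]=0$, and the second formula in \eqref{RM} gives $[M,a]=0$.
\end{proof}

Let $\omega=-i[e_1,e_2]$ be the volume element of the frame. If the triple is orientable, then $\gamma$ belongs to $\cB$ and anticommutes with the $e_j$. It then commutes with $\omega$, and $Y=\gamma\omega$ is selfadjoint.

\begin{proposition}\label{volume}
If $(A,H,D)$ is orientable, then $Y$ is invertible and commutes with $\cZ$.
\end{proposition}

\begin{proof}
Let $\cN$ be the von Neumann algebra generated by $\cB$ in the GNS representation of $\tau$, and let $E$ be the trace-preserving conditional expectation onto the relative commutant of $A$ in $\cN$. Then $E(aX)=E(Xa)$ for $a\in A$, $X\in\cN$. Fix a cycle $z=\sum a_0\otimes a_1\otimes a_2$. Since its boundary is zero, every linear map $\psi:A\to\cB$ satisfies
\begin{equation}\label{coboundary}
\sum E\Big(a_0\big(a_1\psi(a_2)-\psi(a_1a_2)+\psi(a_1)a_2\big)\Big)=0 .
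\end{equation}
For derivations $d,d':A\to\cB$ put
$$
\langle d,d'\rangle=\sum E\big(a_0\,d(a_1)\,d'(a_2)\big).
$$
Taking $\psi(a)=Xd'(a)$ or $\psi(a)=d(a)X$ in \eqref{coboundary}, we see that this vanishes whenever $d$ or $d'$ is an inner derivation $[X,\cdot\,]$, $X\in\cB$. Taking $\psi=\delta_i\delta_j$ gives $\langle\delta_i,\delta_j\rangle=-\langle\delta_j,\delta_i\rangle$. Write $y(z)=\langle\delta_1,\delta_2\rangle$.

Let $Z\in\cB$ commute with $A$, and denote by $Zd$ and $dZ$ the derivations $a\mapsto Zd(a)$ and $a\mapsto d(a)Z$. Applying $\delta_j$ to $[Z,a]=0$ gives
$$
Z\delta_j(a)-\delta_j(a)Z=-[\delta_j(Z),a],
$$
so $Z\delta_j$ and $\delta_jZ$ differ by an inner derivation. Hence
$$
Z\langle\delta_i,\delta_j\rangle=\langle Z\delta_i,\delta_j\rangle=\langle\delta_iZ,\delta_j\rangle=\langle\delta_i,Z\delta_j\rangle=\langle\delta_i,\delta_jZ\rangle=\langle\delta_i,\delta_j\rangle Z .
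$$
This applies to the elements of $\cZ$ and to the $e_j$. Since $[D,a]=\sum_je_j\delta_j(a)+[V,a]$, it follows that
$$
E(\pi_D(z))=\sum_{i,j}e_ie_j\langle\delta_i,\delta_j\rangle=i\,y(z)\,\omega .
$$

Now apply $E$ to \eqref{orient}. Both $\gamma$ and the $b_l$ commute with $A$, so $\gamma=y\omega$, where $y=i\sum_lb_l\,y(z_l)$. This element commutes with $\cZ$, and $yY=1$. Being selfadjoint, $Y$ is invertible in $\cN$, with inverse $y$. As $\tau$ is faithful, $Y$ is invertible in the $C^*$-completion of $\cB$, and so in $\cB$.
\end{proof}

\begin{theorem}\label{main}
Let $(A,H,D)$ be an orientable spectral triple of differential type with a local twisted real structure. Suppose that either
\begin{itemize}
\item[(a)] it is spectrally closed, or
\item[(b)] the only central projections of $\cZ$ are $0$ and $1$.
\end{itemize}
Then $M=0$, and the Einstein functional $\G_D$ vanishes identically.
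\end{theorem}

\begin{proof}
Put $h=e_1^2$. By Proposition~\ref{twisted}, $e_1$ and $e_2$ both implement $\rho$ on $A^\circ$, while $h$ and $Y$ both implement $\rho^2$. All four commute with $A$. Therefore
$$
T=e_1^{-1}e_2\in\cZ,\qquad h^{-1}Y\in\cZ .
$$
By Proposition~\ref{volume}, $Y$ commutes with $T$ and $h$. So does $\gamma$, and hence so do the invertible element $\omega=\gamma Y$ and its sign $s=\sgn\omega$.

We have $\omega=-i(hT-T^*h)$. The imaginary part of $h^{1/2}(sT)h^{-1/2}$ is therefore
$$
\tfrac12\,h^{-1/2}|\omega|\,h^{-1/2},
$$
which is positive and invertible. Thus the spectrum of $sT$ lies in the upper half-plane. As $s$ is an involution commuting with $T$, this means that $\Pi_\pm=\frac12(1\pm s)$, that is,
\begin{equation}\label{chisign}
\chi=\gamma\,\sgn Y .
\end{equation}

In case (a), Proposition~\ref{twisted} shows that $m=e_1^{-1}M\in\cZ$, so $m$ commutes with $\sgn Y$. The grading $\gamma$ commutes with $\chi$ and anticommutes with $D$. Hence it anticommutes with $M$, as it does with $e_1$, and it commutes with $m$. By \eqref{chisign}, $m$ commutes with $\chi$. By \eqref{parity} it also anticommutes with $\chi$, so $M=0$.

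In case (b), $\sgn Y=\sgn(h^{-1}Y)$ belongs to $\cZ$, and it commutes with $\cZ$. So $\sgn Y=\pm1$, $\chi=\pm\gamma$, and $M=\frac12(D+\gamma D\gamma)=0$.

In both cases $\G_D=0$ by Proposition~\ref{mass}.
\end{proof}

\begin{remark}\label{cases}
Condition (b) holds for $A=C^\infty(\Sigma)$, where $\cZ=M_N(C^\infty(O))$. It also holds for $A=\At$ with $A^\circ=\At^\op$, where $\cZ=M_N(\CC)$. In these cases spectral closedness is a conclusion rather than a hypothesis. For general $A$, Theorem~\ref{main} and Propositions~\ref{mass} and \ref{formula} show that an orientable triple with a local twisted real structure and a conformally flat frame has $\G_D=0$ if and only if it is spectrally closed.
\end{remark}

\section{Examples}

All the examples below are of type (T). The first family contains the results of \cite{DSZ} and \cite{BS} on the noncommutative two-torus. The others show that each of the three hypotheses in Theorem~\ref{main}(a) is needed. Until Section~\ref{sec.products} we take
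$$
A=\At,\qquad H=L^2(\At)\otimes\CC^2,\qquad\gamma=\sigma_3,\qquad J(x\otimes u)=x^*\otimes\sigma_2\bar u .
$$
Then $A^\circ=\At^\op$, $J\delta_jJ^{-1}=-\delta_j$ and $J\sigma_aJ^{-1}=-\sigma_a$. We shall use the Hochschild cycle
\begin{equation}\label{cycle}
z=U_2^{-1}U_1^{-1}\otimes U_1\otimes U_2-U_1^{-1}U_2^{-1}\otimes U_2\otimes U_1 .
\end{equation}
If $V$ commutes with $U_1$ and $U_2$, then $\pi_D(z)=[e_1,e_2]$.

\subsection{Positive frames on the noncommutative torus}

As in \cite{DS13}, consider frames
$$
e_j=E_{j1}\sigma_1+E_{j2}\sigma_2,
$$
where the four coefficients $E_{ja}\in A^\circ$ are selfadjoint and need not commute. We call such a frame {\em positive} if $\sum_{j,a}E_{ja}\xi_j\xi_a$ is positive and invertible for all $\xi\in\RR^2\setminus\{0\}$.

\begin{proposition}\label{positive}
Let $D$ be a symmetric operator \eqref{D} which has a positive frame and anticommutes with $\gamma$. Then $(\At,H,D)$ is spectrally closed and $\G_D=0$.
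\end{proposition}

\begin{proof}
The real part of $e(\xi)(\xi_1\sigma_1+\xi_2\sigma_2)$ is $\sum E_{ja}\xi_j\xi_a$, so $e(\xi)$ is invertible for every positive frame. Positive frames form a convex set containing $(\sigma_1,\sigma_2)$. On this set $\chi$ is norm continuous and commutes with $\gamma$, so $\frac12(1-\gamma\chi)$ is a continuous family of idempotents. It vanishes at the flat frame, and hence everywhere. Thus $\chi=\gamma$ and $M=0$, and Proposition~\ref{mass} applies.
\end{proof}

\begin{remark}
The operators \eqref{Dk}, treated in \cite{DSZ}, have $(E_{ja})=\operatorname{diag}(k'^2,k'^2)$. The asymmetric torus of \cite{DS15,BS},
\begin{equation}\label{asym}
D=\sigma_1\delta_1+\tfrac12\sigma_2(k'\delta_2+\delta_2k'),\qquad k>0,
\end{equation}
has $(E_{ja})=\operatorname{diag}(1,k')$. The odd term $V$ in Proposition~\ref{positive} is restricted only by symmetry, so ordinary and twisted fluctuations are covered as well.
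\end{remark}

\subsection{Two flat tori glued along a projection}

Let $p\in\At$ be a projection other than $0$ and $1$; such projections exist by \cite{Ri}. Put $P=JpJ^{-1}$, $Q=1-P$ and $S=P-Q$. For $0<\lambda\le1$ define
$$
D_\lambda=\sigma_1(P\delta_1P+Q\delta_1Q)+\sigma_2(P\delta_2P-Q\delta_2Q)+\lambda\,\sigma_1(P\delta_1Q+Q\delta_1P).
$$
For $\lambda=\tanh2t$, $t>0$, this operator comes from the construction \eqref{Dk}. Take two flat Dirac operators of opposite orientations and two positive invertible elements of $\At$,
$$
D^\pm=\frac{\sigma_1\delta_1}{\cosh2t}\pm\sigma_2\delta_2,\qquad
\begin{aligned}
k_+&=p\cosh t+(1-p)\sinh t,\\
k_-&=p\sinh t+(1-p)\cosh t .
\end{aligned}
$$
Expanding in $P$ and $Q$ one finds
$$
D_\lambda=k_+'D^+k_+'+k_-'D^-k_-' .
$$
Each summand is twisted real with respect to $J$, but the two twists differ. Sums of this kind were studied in \cite{DS22}. The limiting operator $D_1$ is \eqref{asym} with the positive element $k$ replaced by $2p-1$.

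Recall that a spectral triple is {\em regular} if $A$ and $[D,A]$ lie in the domains of all powers of the derivation $[|D|,\cdot\,]$, and that its metric functional \cite{DSZ} is $g_D(v,w)=\W(vwD^{-2})$.

\begin{proposition}\label{counter}
The triple $(\At,H,D_\lambda)$ is an even, regular, orientable and spectrally closed spectral triple of dimension two, whose smooth spinors form the free module $\At^2$. Its metric functional is non-zero, and
$$
\G_{D_\lambda}=-\lambda^2\,\tau_\theta\big(\delta_1(p)^*\delta_1(p)\big)\;g_{D_\lambda}\neq0 .
$$
\end{proposition}

\begin{proof}
The operator $D_\lambda$ is symmetric and odd, and its coefficients commute with $\At$. Its frame is $e_1=\sigma_1$, $e_2=S\sigma_2$, so $e(\xi)^2=|\xi|^2$. Hence $D_\lambda^2$ differs from $\delta_1^2+\delta_2^2$ by a symmetric first-order operator. It is therefore essentially selfadjoint on $\At^2$, and has the same Sobolev spaces and the same order of growth of eigenvalues as the flat Laplacian. Since $D_\lambda^2+1=(D_\lambda\pm i)(D_\lambda\mp i)$, the operator $D_\lambda$ is essentially selfadjoint too. So we have a spectral triple of dimension two with smooth domain $\At^2$.

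The leading symbol of $D_\lambda^2$ is scalar. Hence the $n$-fold commutator of $D_\lambda^2$ with an element of $\cB$ is a differential operator of order at most $n$. This property implies regularity \cite{Hi}. The cycle \eqref{cycle} gives $\pi_{D_\lambda}(z)=2iS\sigma_3$. Since $S\in A^\circ$, the triple is orientable.

The frame is conformally flat with $\kappa=1$, and $\chi=S\sigma_3$. The first two terms of $D_\lambda$ anticommute with $\chi$ and the third commutes with it. Thus
$$
M=\lambda\sigma_1(P\delta_1Q+Q\delta_1P)=-\lambda\sigma_1S\,\delta_1(P),\qquad M^2=\lambda^2\,\delta_1(P)^*\delta_1(P),
$$
where $\delta_1(P)$ is the right multiplication by $\delta_1(p)$.

The one-forms are the elements $v=v_1e_1+v_2e_2$ with $v_j\in\At$. They commute with $S$, as does $\At$. On the other hand $M$ anticommutes with $S$, and by \eqref{RM} so does $R$. Hence $\tau(XR)=0$ for every $X$ in the algebra generated by $\At$ and the one-forms, which is spectral closedness.

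Finally, $M$ commutes with $\At$, and $\Tr(\sigma_i\sigma_j)=2\delta_{ij}$. From the definition of $g_D$ and from \eqref{GM},
$$
\begin{aligned}
g_{D_\lambda}(v,w)&=4\pi\,\tau_\theta(v_1w_1+v_2w_2),\\
\G_{D_\lambda}(v,w)&=-4\pi\lambda^2\,\tau_\theta\big(\delta_1(p)^*\delta_1(p)\big)\,\tau_\theta(v_1w_1+v_2w_2).
\end{aligned}
$$
If $\delta_1(p)$ were zero, $p$ would be a smooth function of $U_2$, and hence equal to $0$ or $1$. So $\G_{D_\lambda}\ne0$.
\end{proof}

\begin{remark}
The non-zero value $\G_{D_\lambda}(e_1,e_1)$ involves only coefficients from $M_2(\At^\op)$. It is thus independent of how the residue is extended to products of left and right multiplications. The example has no counterpart of rank two on an ordinary surface. There an odd frame has $T=\operatorname{diag}(\zeta,\bar\zeta)$ with $\zeta$ nowhere real, so that $\chi=\pm\gamma$ on each disc and $M=0$.
\end{remark}

\subsection{Products with a finite spectral triple}\label{sec.products}

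Products with a two-point space were already considered in \cite{DSZ}. We use them only to test the two remaining hypotheses. Let $H_F=M_2(\CC)$, with
$$
D_Fx=\sigma_1x-x\sigma_1,\qquad\gamma_Fx=\sigma_3x\sigma_3,\qquad J_Fx=x^*,
$$
and let $\CC^2$ act by left multiplication by diagonal matrices. On $H\otimes H_F$ consider
$$
D=(\sigma_1\delta_1+\sigma_2\delta_2)\otimes1+\sigma_3\otimes D_F,
$$
with the grading $\sigma_3\otimes\gamma_F$ and the antiunitary $J\otimes J_F$.

\begin{proposition}
Over $\At$ these data form a real, spectrally closed spectral triple. Over $\At\otimes\CC^2$ they form a real, orientable spectral triple. In both cases $\G_D\ne0$.
\end{proposition}

\begin{proof}
Since $J\sigma_3=-\sigma_3J$ and $J_FD_F=-D_FJ_F$, the operator $J\otimes J_F$ commutes with $D$. It squares to $-1$ and anticommutes with the grading. The algebra and its one-forms act by left multiplications and by matrices on $\CC^2$, while $A^\circ$ acts by right multiplications. So we have a local real structure with $\nu=1$.

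The frame is flat, $\chi=\sigma_3\otimes1$, and $M=\sigma_3\otimes D_F\ne0$. Hence $\G_D\ne0$ by Proposition~\ref{formula}. For $A=\At$, the algebra and its one-forms commute with $1\otimes\gamma_F$, whereas $R$ anticommutes with it. This gives spectral closedness. For $A=\At\otimes\CC^2$, multiply the first leg of \eqref{cycle} by the central element $u=\operatorname{diag}(1,-1)$. The result is a cycle, and the product of its image with the right multiplication by $u$ is $2i\,\sigma_3\otimes\gamma_F$. This gives orientability.
\end{proof}

Together with Proposition~\ref{counter}, this shows that no two of twisted reality, orientability and spectral closedness imply the vanishing of the Einstein functional. For triples of differential type with a local twisted real structure, Theorem~\ref{main} shows that the three together do.

\end{document}
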